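\documentclass[a4paper,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\atr}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Attractors of reaction-diffusion systems in unbounded domains:
reduction to finitely many variables per unit volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study spatially homogeneous quasilinear reaction-diffusion systems on $\RR^d$,
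$d\ge1$. We prove that the complete trajectories with a given bound embed into a
space of band-limited functions. The embedding is an arbitrarily small perturbation
of a low-pass filter, commutes with all translations, and is almost H\"older
continuous together with its inverse. The long-time dynamics is therefore conjugate
to a translation-invariant lattice system with finitely many variables per unit
volume. We also prove a linear H\"older--Ma\~n\'e theorem for unbounded domains,
which does not require homogeneity.
\end{abstract}

\medskip
\noindent
{\bf AMS (MOS) subject classification:}~~35B41, 35K57, 37L30, 37L60.

\section{Introduction}

For a dissipative equation in a bounded domain, the main use of a bound on the
fractal dimension of the attractor is a reduction of the dynamics. By Ma\~n\'e's
theorem and its H\"older version \cite{Ma,FO,HK}, the attractor embeds linearly into
$\RR^m$ once $m$ exceeds twice its dimension. The motion on it then obeys $m$
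ordinary differential equations, called an inertial form (see the survey
\cite{Ze23}). On the whole space the attractor $\atr$ is typically infinite
dimensional \cite{BV}, even after restriction to a cube \cite{CE}. The dimension
bound is replaced by an estimate of Kolmogorov's $\eps$-entropy in a window of size
$R$, namely
\begin{equation}\label{known}
 H_\eps\big(\atr,L^2_b(B_R)\big)\le c_0\Big(R+c_1\ln\frac1\eps\Big)^d\ln\frac1\eps .
\end{equation}
The logarithmic law per unit volume is due to Collet and Eckmann \cite{CE}. Estimate
\eqref{known} was obtained for semilinear systems in \cite{Ze01,EZ}, and for
nonlinear diffusion and $d\le3$ by Grasselli, Pra\v z\'ak and Schimperna \cite{GPS}.

Such estimates suggest that the dynamics has finitely many degrees of freedom per
unit volume. Collet and Eckmann observed that their law is the one found in \cite{KT}
for band-limited functions, although the elements of $\atr$ need not even be entire.
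Moreover, near an unstable homogeneous equilibrium a ball of band-limited functions
can be embedded \emph{into} the attractor \cite{CE,Ze03}. A reduction of the dynamics
requires an embedding in the opposite direction. As far as we know, no such
counterpart of Ma\~n\'e's theorem has been available.

We prove one for systems of the form
\begin{equation}\label{eq}
 \dt u-\dive a(\nabla u)+f(u,\nabla u)=0,\qquad u:\RR^d\times\RR\to\RR^n,
\end{equation}
where $a$ is Lipschitz and strongly monotone, $f$ is Lipschitz for bounded $u$, and
$d,n$ are arbitrary. Let $\KK$ be the set of complete trajectories with $|u|\le M$,
and let $T_y$ denote spatial translation. Our main result, Theorem~\ref{main},
provides a low-pass filter $k_\sigma$ and an arbitrarily small function
$\varphi:\KK\to\RR^n$ such that
\begin{equation}\label{Phi}
 \Phi(u)(x):=\int_{\RR^d}k_\sigma(x-y)\big(u(y,0)+\varphi(T_yu)\big)\,dy
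\end{equation}
is injective on $\KK$. Given $\theta<1$, both $\Phi$ and $\Phi^{-1}$ can be made to
have the modulus of continuity $C\exp(-|\ln\delta|^\theta)$. The number of components
and the order of the bandwidth $\sigma$ are optimal, and $\theta=1$ is impossible.

Sampling $\Phi(u)$ turns the dynamics on $\KK$ into a translation-invariant lattice
system. Restricting to periodic solutions gives a single inertial form for all tori,
of dimension proportional to the volume. Combined with the construction of
\cite{CE,Ze03}, the theorem also characterizes the $\RR^d$-actions that occur as
spatial dynamics of such systems. A second result, Theorem~\ref{linear}, gives up
translation invariance and obtains a \emph{linear}, exponentially localized embedding
with H\"older inverse. It uses any number $m>2c_0$ of variables per unit volume, and
it applies to the inhomogeneous equations of \cite{GPS}.

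Two qualifications are in order. First, Theorem~\ref{main} embeds the set of
trajectories, which is homeomorphic to the attractor when backward uniqueness holds
(Remark~\ref{scope}). Second, as in bounded domains, we do not claim that the reduced
vector field is Lipschitz or that it has no further solutions.

Equivariant embeddings are a central topic of mean dimension theory \cite{Li}, where
band-limited functions were introduced as a tool in \cite{GT,GQT}; see \cite{GJ} for
flows. The embedding theorems of \cite{Li,GT,GQT} exclude periodic points, of which
attractors have many. Periodic points are not the only obstruction: Dranishnikov and
Levin \cite{DL} found a free isometric $\ZZ$-action that embeds into no shift with
finitely many real variables per site. Recently Shi \cite{Sh} proved that a
$\ZZ$-action embeds into such a shift exactly when its dynamical dimension, in the
sense of Meyerovitch \cite{Me}, is finite. We deal with $\RR^d$-actions and with
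quantitative bounds, and we do not use these results.

Our proof follows the scheme of random perturbations and union bounds from
\cite{SYC,HK}. The difficulty is that a translation-invariant perturbation is reused
wherever a solution nearly repeats itself. It may therefore supply far fewer
independent parameters than \eqref{known} would require. (Close returns cause a
related problem in \cite{KH}.) The main new ingredient is Theorem~\ref{entropy}:
solutions that show only $N$ different local patterns have entropy
$O(N\ln\frac1\eps)$, regardless of the size of the window. It rests on the smoothing
property of short trajectories \cite{MP,GPS}.

Section~\ref{secspaces} fixes the norms and the filter. Section~\ref{sectraj}
contains everything that is needed from the equation. The entropy estimate is proved
in Section~\ref{secentropy}, the main theorem and its consequences in
Section~\ref{secmain}, and the linear theorem in Section~\ref{seclinear}.

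\section{Functional spaces}\label{secspaces}

For points of $\RR^d$ we write $|x|$ for the \emph{maximum} norm and $|x|_2$ for the
Euclidean one. Thus $B_R(x):=\{y:|y-x|\le R\}$ is a cube, and $B_R:=B_R(0)$. Values
of functions and of their gradients are measured in the Euclidean norm. The letters
$c,C$ stand for positive constants that may vary from line to line. They never depend
on the solutions considered or on the large parameter $L$.

\subsection{Weighted norms}

Let $\beta\in(0,1]$. For $w=w(x,t)$ and $U=U(x)$ we put
\begin{gather*}
 [w]_{x,t}:=\|w\|_{L^2(B_1(x)\times(t,t+1))},\\
 \|w\|_\beta:=\sup_{(x,t)\in\RR^{d+1}}e^{-|x|^\beta-|t|}[w]_{x,t},\qquad
 |U|_\beta:=\sup_{x\in\RR^d}e^{-|x|^\beta}|U(x)|.
\end{gather*}
Restricting the first supremum to $\ZZ^{d+1}$ gives an equivalent norm. The
translations $T_yw:=w(\cdot+y,\cdot)$ and $S_sw:=w(\cdot,\cdot+s)$ satisfy
\begin{equation}\label{shift}
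 \|T_yS_sw\|_\beta\le e^{|y|^\beta+|s|}\|w\|_\beta,\qquad
 |T_yU|_\beta\le e^{|y|^\beta}|U|_\beta ,
\end{equation}
which we often use without comment. On bounded subsets of $L^\infty$ these norms
induce the topologies of $L^2_{\rm loc}$ and of locally uniform convergence.

Set $\omega_\theta(\delta):=\exp(-(\ln\frac1\delta)^\theta)$ for $0<\delta<1$, with
$\omega_\theta(0):=0$ and $\omega_\theta(\delta):=1$ for $\delta\ge1$. On bounded
subsets of $L^\infty$ we have, for $\beta<1$,
\begin{equation}\label{compare}
 \|w\|_1\le e\|w\|_\beta\le C\omega_{\beta^2}(\|w\|_1),\qquad
 |U|_1\le e|U|_\beta\le C\omega_{\beta^2}(|U|_1).
\end{equation}
Indeed, if $\|w\|_1=e^{-2L}$, then the regions $|x|\le L$ and $|x|>L$ contribute to
$\|w\|_\beta$ at most $e^{-L}$ and $Ce^{-L^\beta}$, respectively. The results will be
stated for exponential weights. In the proofs we fix $\beta\in(0,1)$ and abbreviate
$\|\cdot\|:=\|\cdot\|_\beta$. Distances and diameters of sets of trajectories refer
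to this norm.

\subsection{Band-limited functions}

The Bernstein space $\BB_\sigma$ consists of the bounded continuous functions
$\RR^d\to\RR^n$ whose Fourier transform is supported in $B_\sigma$. We give it the
topology of locally uniform convergence. Choose an even real cutoff $\hat k$ of
Gevrey order $s\in(1,1/\beta)$, supported in $B_1$ and equal to $1$ on $B_{1/2}$ (see
\cite[Ch.~1]{Ho}). Its inverse Fourier transform $k$ is even and has integral $1$.
Both $k$ and $\nabla k$ are $O(\exp(-c|x|^{1/s}))$. Hence, for $\sigma\ge1$, the
filter $k_\sigma:=\sigma^dk(\sigma\,\cdot)$ satisfies
\begin{equation}\label{decay}
 |k_\sigma(x)|+|\nabla k_\sigma(x)|\le C_\sigma e^{-4|x|^\beta}.
\end{equation}
Convolution with $k_\sigma$ maps $L^\infty$ into $\BB_\sigma$. Poisson summation
gives the sampling formula
\begin{equation}\label{sampling}
 U(x)=\sigma^{-d}\sum_{j\in\ZZ^d}U(j/\sigma)\,k_{3\sigma}(x-j/\sigma),
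 \qquad U\in\BB_\sigma .
\end{equation}
In particular, on $\BB_\sigma$ the norm $|U|_\beta$ is equivalent to the same
supremum taken over $\sigma^{-1}\ZZ^d$.

\subsection{An auxiliary result}

We need partitions of unity whose constants grow only polynomially with the
dimension. They come from the classical device of diagonally shifted grids.

\begin{lemma}\label{partition}
Let $h\in(0,1]$ and let $\RR^D$ carry the maximum norm. There is a smooth nonnegative
partition of unity $\{\chi_\alpha\}$ on $\RR^D$ with the following properties.
\begin{enumerate}
\item Every support has diameter at most $h$.
\item A set of diameter at most $h/(5D)$ meets at most $D+1$ supports.
\item If $|\xi_\alpha|\le1$, the $j$-th differential of
$\sum_\alpha\xi_\alpha\chi_\alpha$ has norm at most $CD^6h^{-j}$ for $j=1,2$, with an
absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h':=h/(D+1)$. Consider the $D+1$ grids of cubes of side $h$ with vertices in
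$h\ZZ^D+sh'(1,\dots,1)$, $s=0,\dots,D$. Each coordinate of a given point is at
distance less than $h'/2$ from $h\ZZ+sh'$ for at most one $s$. So the point lies at
depth at least $h'/2$ in a cube of one of the grids.

For every cube take a product $\tilde\chi_\alpha$ of one-dimensional cutoffs that
equals $1$ at depth at least $h'/2$ and $0$ at depth at most $h'/4$. Its $j$-th
differential is $O((D^2/h)^j)$, and supports from the same grid are at least $h'/2$
apart. Since $\sum\tilde\chi_\alpha\ge1$, dividing by this sum gives the claim.
\end{proof}

\section{Complete trajectories}\label{sectraj}

Let $\kappa,\lambda,M>0$ and $\gamma\ge1$. We assume that, for all
$\xi,\xi'\in\RR^{n\times d}$ and all $z,z'\in\RR^n$ with $|z|,|z'|\le M$,
\begin{gather}
 \big(a(\xi)-a(\xi')\big):(\xi-\xi')\ge\kappa|\xi-\xi'|^2,\qquad
 |a(\xi)-a(\xi')|\le\gamma\kappa|\xi-\xi'|,\label{hpa}\\
 |f(z,\xi)-f(z',\xi')|\le\lambda|z-z'|+\sqrt{\lambda\kappa}\,|\xi-\xi'|.\label{hpf}
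\end{gather}
We denote by $\KK$ the set of all distributional solutions of \eqref{eq} on
$\RR^{d+1}$ with $|u|\le M$ and $\nabla u\in L^2_{\rm loc}$. They belong to
$C(\RR;L^2_{\rm loc})$. The set $\KK$ is invariant under $T_y$ and $S_s$.

Rescaling $x$, $t$ and $u$, we assume that $\kappa=\lambda=M=1$ unless stated
otherwise. A bandwidth $\sigma$ in these units is $\sigma\sqrt{\lambda/\kappa}$ in
the original ones. The constants in Lemmas~\ref{smoothing}--\ref{short} and in
Section~\ref{secentropy} depend only on $d,n,\gamma,\beta$.

\begin{remark}\label{scope}
If \eqref{eq} has a global attractor $\atr$ bounded in $L^\infty$, then
$\atr=\{u(0):u\in\KK\}$ for $M$ large. This covers the equations of \cite{GPS} with
data independent of $x$. For those, testing by $(\pm u-M)_+e^{-|x|}$ and using the
superlinear growth of the reaction term shows that $|u|\le M$ on the attractor.

The map $u\mapsto u(0)$ is continuous on the compact set $\KK$ (see below). It is
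thus a homeomorphism onto $\atr$ whenever backward uniqueness holds. This is so if
$a(\xi)=A\xi$ with a symmetric matrix $A$: apply the log-convexity argument of
\cite[Ch.~III, \S6]{Te} to $(u-v)\exp(-(1+|x|_2^2)^{1/2})$. It is also so if
$a(\xi)=A\xi$ and $f=f(u)$ is a polynomial, by analyticity in time
\cite[\S3.4]{He}. The latter case includes the complex Ginzburg--Landau equation.
\end{remark}

We begin with the smoothing property, which is a version of \cite[Thm.~5.3]{GPS}.
With $O$ the interior of $B_9(x)$ and $I=[t,t+1]$, set
\begin{gather*}
 \|w\|_{W(x,t)}:=\|w\|_{C(I;L^2(O))}+\|\nabla w\|_{L^2(O\times I)}
 +\|\dt w\|_{L^2(I;H^{-1}(O))},\\
 E_t(w):=\sup_{x\in\ZZ^d}e^{-|x|^\beta}[w]_{x,t}.
\end{gather*}
By the Aubin--Lions lemma \cite{Si}, the unit ball of $W(x,t)$ is precompact in
$L^2(O\times I)$. Its covering numbers do not depend on $(x,t)$.

\begin{lemma}\label{smoothing}
If $u,v\in\KK$ and $w=u-v$, then
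\begin{equation}\label{smooth}
 \|w\|_{W(x,t)}\le Ce^{|x|^\beta}E_{t-1}(w)\le Ce^{|x|^\beta+|t|}\|w\|.
\end{equation}
In particular, $\|\nabla w\|\le C\|w\|$, and $\KK$ is compact.
\end{lemma}

\begin{proof}
By \eqref{hpa}--\eqref{hpf} we have $\dt w=\dive F-H$, where
\begin{equation}\label{diff}
 F:\nabla w\ge|\nabla w|^2,\qquad|F|\le\gamma|\nabla w|,\qquad|H|\le|w|+|\nabla w|.
\end{equation}
Test by $(e^{-|\cdot-x|/2}-\eps)_+^2\,w$, use Young's inequality, and let
$\eps\to0$. For $Y(s):=\int|w(y,s)|^2e^{-|y-x|}dy$ and $s_1<s_2$ this gives
\[
 Y(s_2)+\int_{s_1}^{s_2}\!\!\int|\nabla w|^2e^{-|y-x|}\,dy\,ds
 \le Y(s_1)+C\int_{s_1}^{s_2}Y\,ds .
\]
Apply Gronwall's lemma, average over $s_1\in(t-1,t)$, and estimate $\dt w$ from the
equation. We obtain
\[
 \|w\|_{W(x,t)}^2\le C\int_{t-1}^tY\,ds
 \le C\sum_{j\in\ZZ^d}e^{-|j-x|+2|j|^\beta}E_{t-1}(w)^2
 \le Ce^{2|x|^\beta}E_{t-1}(w)^2.
\]
This proves \eqref{smooth}, and hence the precompactness of $\KK$. Along a convergent
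sequence in $\KK$ the gradients converge in $L^2_{\rm loc}$, so the limit is again a
solution.
\end{proof}

The next lemma provides smooth determining functionals. Brackets denote the scalar
product of $L^2(\RR^{d+1})$.

\begin{lemma}\label{functionals}
There are finitely many smooth functions $\zeta_i$, compactly supported in
$(-1,1)^d\times(0,1)$ and with $\|\zeta_i\|_{L^2}\le1$, such that the functionals
\[
 \ell(w)=\ell_{i,x,t}(w):=e^{-|x|^\beta-|t|}\langle\zeta_i,T_xS_tw\rangle,
 \qquad(x,t)\in\ZZ^{d+1},
\]
satisfy
\begin{equation}\label{determ}
 \|u-v\|\le C\sup_\ell|\ell(u-v)|,\qquad u,v\in\KK .
\end{equation}
Moreover,
\begin{equation}\label{lip}
 \|T_yS_su-u\|\le C(|y|+|s|),\qquad u\in\KK .
\end{equation}
\end{lemma}

\begin{proof}
Take a finite $\eps/3$-net $\{w_i\}$ of the unit ball of $W(0,0)$ for the seminorm
$[\cdot]_{0,0}$. Choose $\zeta_i$ with
$\langle\zeta_i,w_i\rangle\ge[w_i]_{0,0}-\eps/3$. Then
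$[w]_{0,0}\le\eps\|w\|_{W(0,0)}+\max_i|\langle\zeta_i,w\rangle|$. Apply this to the
integer translates of $w=u-v$ and use \eqref{smooth}. We get
$\|w\|\le C\eps\|w\|+C\sup_\ell|\ell(w)|$, which is \eqref{determ} for small $\eps$.

For any bounded $w$ and $|y|,|s|\le1$, moving the translation onto $\zeta_i$ shows
that
\begin{equation}\label{ell}
 |\ell(w)|\le\|w\|,\qquad|\ell(T_yS_sw-w)|\le C(|y|+|s|)\|w\|.
\end{equation}
Together with \eqref{determ} and the boundedness of $\KK$, this yields \eqref{lip}.
\end{proof}

Solutions on the attractor of a small domain are spatially constant \cite{CHS}. We
need the following quantitative form of this principle.

\begin{lemma}\label{short}
There is $r_0\in(0,1]$ such that, for all $u\in\KK$,
\begin{align}
 \|T_pu-u\|&\le e^{|p|^\beta}\|p\cdot\nabla u\|&&\text{for }p\in\RR^d,\label{up}\\
 \|p\cdot\nabla u\|&\le C\|T_pu-u\|&&\text{for }|p|\le r_0.\label{low}
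\end{align}
\end{lemma}

\begin{proof}
The identity $T_pu-u=\int_0^1T_{\tau p}(p\cdot\nabla u)\,d\tau$ gives \eqref{up}. Now
let $|p|\le1$, $0<s\le1$ and $w:=T_{sp}u-u$. Then
\[
 \int_0^1T_{\tau p}w\,d\tau=\int_0^sT_{\tau p}(T_pu-u)\,d\tau .
\]
By \eqref{ell}, therefore, $|\ell(w)|\le C|p|\,\|w\|+Cs\|T_pu-u\|$ for every $\ell$.
If $|p|$ is small, \eqref{determ} implies $\|w\|\le Cs\|T_pu-u\|$. Divide by $s$ and
let $s\to0$.
\end{proof}

We measure the spatial inhomogeneity of a trajectory by
\[
 g(u):=\max_{|p|=1}\|p\cdot\nabla u\|.
\]
By the lemmas above, $g$ is bounded and Lipschitz on $\KK$, and
\begin{equation}\label{gshift}
 e^{-|y|^\beta}g(u)\le g(T_yu)\le e^{|y|^\beta}g(u).
\end{equation}
The last lemma shows that the filter alone distinguishes nearly homogeneous
trajectories. Its constants also depend on $\sigma$.

\begin{lemma}\label{mean}
Let $\sigma\ge1$ and $\bar u(t):=\int k_\sigma(y)u(y,t)\,dy$. There is $b\ge1$ such
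that, for $u,v\in\KK$,
\begin{gather}
 |\bar u(0)-\bar v(0)|\le C\|u-v\|,\label{meanlip}\\
 \|u-v\|^b\le C\big(|\bar u(0)-\bar v(0)|+g(u)+g(v)\big).\label{flat}
\end{gather}
The functions $\bar u$, $u\in\KK$, form a bounded subset of $C^{1,1/2}(\RR)$.
\end{lemma}

\begin{proof}
Estimate \eqref{meanlip} follows from \eqref{smooth} and \eqref{decay}. Let $w=u-v$
and $\delta:=|\bar w(0)|+g(u)+g(v)$. We have
\[
 w(x,t)-\bar w(t)=\int k_\sigma(x+y)\,(w-T_yw)(x,t)\,dy,
\]
and $|k_\sigma(x+y)|\le Ce^{2|x|^\beta-2|y|^\beta}$. Hence \eqref{up} gives
\begin{equation}\label{poinc}
 [w-\bar w]_{x,t}+[\nabla w]_{x,t}\le C\delta e^{3|x|^\beta+|t|}.
\end{equation}
Testing the equation for $w$ by $k_\sigma$ and using \eqref{diff}, we find
\begin{equation}\label{ode}
 |\bar w'(t)|\le C\int e^{-4|y|^\beta}\big(|w|+|\nabla w|\big)(y,t)\,dy .
\end{equation}
By \eqref{poinc}, this means $|\bar w'|\le C|\bar w|+\rho$ with
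$\int_t^{t+1}\rho\le C\delta e^{|t|}$. Gronwall's lemma, applied in both directions
of time, gives $|\bar w(t)|\le C\delta e^{C|t|}$. Thus, for some $b\ge3$,
\[
 [w]_{x,t}\le C\min\big\{1,\delta e^{b(|x|^\beta+|t|)}\big\}
 \le C\delta^{1/b}e^{|x|^\beta+|t|},
\]
which is \eqref{flat}.

Finally, $\bar u'\in L^2_{\rm loc}$ by the equation. Apply \eqref{ode} to
$w=S_hu-u$. By \eqref{smooth} and \eqref{lip}, we get
$\|\bar u'(\cdot+h)-\bar u'\|_{L^2(0,1)}\le C|h|$. Since $\KK$ is invariant, $\bar u$
is uniformly bounded in $H^2(t,t+1)\subset C^{1,1/2}[t,t+1]$ for all $t$.
\end{proof}

\section{Entropy estimates}\label{secentropy}

For $u\in\KK$ we call the compact set
\[
 \DD_r(u,x):=\{T_yu:\ y\in B_r(x)\}\subset\KK
\]
a \emph{disc}. Given $L\ge1$, put $R:=L^{1/\beta}$. Translations by vectors of $B_R$
then have Lipschitz constant $e^L$. Let $N(u,L)$ be the largest cardinality of a set
$Y\subset\ZZ^d\cap B_R$ such that the discs $\DD_1(u,y)$, $y\in Y$, have mutual
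distances greater than $e^{-4L}$. This number counts the different local patterns of
$u$. It is nondecreasing in $L$, and
\begin{equation}\label{poly}
 1\le N(u,L)\le(3L)^{d/\beta}.
\end{equation}

\begin{theorem}\label{entropy}
There is $c_*=c_*(d,n,\gamma,\beta)$ such that, for all sufficiently large $L$ and
all $N\ge1$, the set $\{u\in\KK:N(u,L)\le N\}$ is a union of at most $e^{c_*NL}$ sets
of diameter at most $c_*e^{-L/20}$.
\end{theorem}

\begin{proof}
We first record how the patterns of $u$ fit together. We then show that a solution
with a given record can be followed in time by observing only $N$ cubes.

\smallskip\noindent
STEP 1. Let $N(u,L)\le N$. Go through $\ZZ^d\cap B_R$ in order of nondecreasing norm.
Select a point if its unit disc is at distance greater than $e^{-4L}$ from the unit
discs of all points selected before. The selected set $Y$ contains $0$ and has at most
$N$ elements.

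For every $b\in\ZZ^d\cap B_R$ there are $y\in Y$ with $|y|\le|b|$ and $z,z'\in B_1$
such that $\|T_{b+z}u-T_{y+z'}u\|\le e^{-4L}$. Round $y+z'-z$ to a point
$b'\in e^{-4L}\ZZ^d$. By \eqref{shift} and \eqref{lip},
\begin{equation}\label{rule}
 \|T_bu-T_{b'}u\|\le Ce^{-4L},\qquad b'\in Y+B_3,\qquad|b'|\le|b|+3 .
\end{equation}
The \emph{table} of $u$ consists of the set $Y$ and of the values $b'$ for those $b$
that lie in $Y+B_6$. There are at most $13^dN$ such $b$, and each $b'$ has at most
$e^{5dL}$ possible values. So there are at most $e^{CNL}$ tables. It suffices to cover
the set $\mathcal T$ of all $u$ with one given table.

\smallskip\noindent
STEP 2. Let $x\in\ZZ^d$ and $s:=|x|\le R/5$. Starting from $p_0:=0$, define for
$0\le j<s$
\[
 p_{j+1}:=p_j+\frac xs+b_j'-b_j,
\]
where $b_j$ is the lattice point nearest to $p_j+x/s$ (ties are broken by a fixed
rule). By induction and \eqref{rule}, we have $p_j\in Y+B_4$ and $|p_j|\le5j$. Hence
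$b_j\in B_R\cap(Y+B_6)$, and $b_j'$ can be read from the table. In particular,
$p(x):=p_s$ depends only on $x$ and on the table.

The points $q_j:=p_j+(1-j/s)x$ lead from $x$ to $p(x)$. They satisfy $q_j=b_j+h_j$
and $q_{j+1}=b_j'+h_j$ with $|h_j|\le|x|+1/2\le R$. Summing \eqref{rule}, translated
by $h_j$, over $j$ gives
\begin{equation}\label{path}
 \|T_xu-T_{p(x)}u\|\le CRe^{-3L},\qquad u\in\mathcal T .
\end{equation}
Assign to each $x$ a point of $Y$ within distance $4$ of $p(x)$. This divides
$\ZZ^d\cap B_{R/5}$ into at most $N$ classes. In each class choose an element $x_*$
of least norm. If $x$ belongs to the class of $x_*$, then $z:=p(x)-p(x_*)\in B_8$.
Using \eqref{path} for $x$ and for $x_*$, we get
$\|T_xu-T_{x_*+z}u\|\le CRe^{-3L}$ for all $u\in\mathcal T$. Therefore every
difference $w$ of two elements of $\mathcal T$ satisfies
\begin{equation}\label{reduce}
 [w]_{x,t}\le\|w\|_{L^2(B_9(x_*)\times(t,t+1))}+e^{|t|-2L},
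 \qquad\text{where }|x_*|\le|x|.
\end{equation}

\smallskip\noindent
STEP 3. Let $\tau:=\lfloor L/20\rfloor$ and $C_0:=2^{1+d/2}$, so that
$[w]_{x,t}\le C_0$ for all differences. Put $\eps_t:=C_0e^{-t-\tau}$. For
$t=-\tau,\dots,\tau$ we construct successively finer partitions of $\mathcal T$ such
that $E_t(w)\le\eps_t$ for differences within each piece. For $t=-\tau$ the trivial
partition will do.

Consider a piece obtained at time $t-1$. By \eqref{smooth}, for each $x_*$ it lies in
a ball of $W(x_*,t)$ of radius $Ce^{|x_*|^\beta}\eps_t$. By the Aubin--Lions lemma,
it can be split into at most $C$ parts of diameter at most
$\frac12e^{|x_*|^\beta}\eps_t$ in $L^2(B_9(x_*)\times(t,t+1))$. Doing this for all
$x_*$ produces at most $C^N$ parts. For differences within one part, \eqref{reduce}
and $\eps_t\ge C_0e^{-L/10}$ give
\[
 e^{-|x|^\beta}[w]_{x,t}\le\tfrac12\eps_t+e^{\tau-2L}\le\eps_t,
 \qquad x\in\ZZ^d\cap B_{R/5}.
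\]
For $|x|>R/5$ the left-hand side is at most $C_0e^{-L/5}\le\eps_t$. This completes
the induction.

The last partition has at most $C^{2\tau N}\le e^{CNL}$ pieces. Within each of them
$e^{-|t|}E_t(w)\le C_0e^{-\tau}$ for all $t\in\ZZ$, the case $|t|>\tau$ being
trivial. The theorem follows.
\end{proof}

\section{Embedding into band-limited functions}\label{secmain}

We can now state the reduction theorem. The filter in \eqref{Phi} is that of
Section~\ref{secspaces}, for a fixed $\beta<1$ with $\beta^{2d+8}>\theta$.

\begin{theorem}\label{main}
Assume \eqref{hpa}--\eqref{hpf} and let $\theta\in(0,1)$. There is
$\sigma_0=\sigma_0(d,n,\gamma,\theta)$ with the following property. For every
$\sigma\ge\sigma_0$ and $\eta>0$ there is a continuous $\varphi:\KK\to\RR^n$ with
$|\varphi|\le\eta$ such that the map $\Phi:\KK\to\BB_\sigma$ defined by \eqref{Phi}
satisfies:
\begin{enumerate}
\item $\Phi(T_yu)=T_y\Phi(u)$ for all $y\in\RR^d$.
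\item $\Phi$ is a homeomorphism onto its image. More precisely, for all $u,v\in\KK$,
\[
 |\Phi(u)-\Phi(v)|_1\le C\omega_\theta(\|u-v\|_1),\qquad
 \|u-v\|_1\le C\omega_\theta\big(|\Phi(u)-\Phi(v)|_1\big).
\]
\item There is a bounded map $G:\Phi(\KK)\to\BB_\sigma$, commuting with translations
and satisfying $|G(U)-G(V)|_1\le C\omega_\theta(|U-V|_1)$, such that for every
$u\in\KK$ the function $U(t):=\Phi(S_tu)$ solves
\begin{equation}\label{inertial}
 \dt U=G(U),\qquad t\in\RR .
\end{equation}
\end{enumerate}
\end{theorem}

The proof needs some preparation. We fix the parameters in the following order:
\[
 \nu:=12d+27,\qquad K:=20(\nu+1),\qquad\epsilon:=\frac{1-\beta}{2\beta},\qquad
 \Lambda:=K^{(1+1/\epsilon)d/\beta}.
\]
Next we take an integer $q\ge\max\{6c_*\Lambda K+3,\,2d\}$ and set $r:=r_0/(5q)$.
Finally, $\sigma_0\ge1$ is chosen so that
\begin{equation}\label{tail}
 \int_{|y|>r}|k_\sigma(y)|\,dy\le\frac16\qquad\text{for }\sigma\ge\sigma_0 .
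\end{equation}
From now on $\sigma\ge\sigma_0$ is fixed, and constants may depend on all these
parameters.

The function $\varphi$ will be random. For a large integer $L$, let
$\pi_L:\KK\to\RR^D$ list the functionals $\ell_{i,x,t}$ with $|x|^\beta+|t|\le11L$.
Then $D\le CL^{1+d/\beta}$, and $\pi_L$ is $1$-Lipschitz for the maximum norm. Apply
Lemma~\ref{partition} with $h=e^{-11L}$ and put
$\psi_{L,\alpha}:=\chi_\alpha\circ\pi_L$. This is a finite partition of unity on
$\KK$. For large $L$ it has two properties.
\begin{itemize}
\item[(P1)] Each set $\{\psi_{L,\alpha}\ne0\}$ has diameter at most $e^{-10L}$. This
follows from \eqref{determ}, because the omitted functionals are $O(e^{-11L})$ on
$\KK$.
\item[(P2)] Each disc $\DD_r(u,x)$ meets at most $e^{12dL}$ of these sets. Indeed, by
\eqref{lip}, its image under $\pi_L$ is covered by $(CD/h)^d$ sets of diameter
$h/(5D)$.
\end{itemize}
Call $\alpha$ \emph{active} if $\psi_{L,\alpha}$ vanishes on $\{g\le e^{-24L}\}$. Let
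the $\xi_{L,\alpha}$ be independent and uniformly distributed in $[-1,1]$, and let
$\mathbf e$ be a unit vector of $\RR^n$. With $L_*$ large, define
\begin{equation}\label{phi}
 \varphi:=\mathbf e\sum_{L\ge L_*}e^{-24L}
 \sum_{\alpha\text{ active}}\xi_{L,\alpha}\psi_{L,\alpha}.
\end{equation}

The following bounds hold for every value of the coefficients, with nonrandom
constants. First, $|\varphi|\le\eta$ by the choice of $L_*$. Only the levels with
$e^{-24L}<g(u)$ contribute to $\varphi(u)$, so $|\varphi(u)|\le2g(u)$. By
\eqref{gshift} and \eqref{decay}, this gives
\begin{equation}\label{close}
 |\Phi(u)(0)-\bar u(0)|\le Cg(u).
\end{equation}
By Lemma~\ref{partition}, $\varphi$ is Lipschitz. The curves $t\mapsto\pi_L(S_tu)$
are bounded in $C^2$, because the $\zeta_i$ are smooth. Hence the functions
$t\mapsto\varphi(S_tu)$ are bounded in $C^2(\RR)$. Clearly $\Phi$ commutes with
spatial translations. Using Lemma~\ref{mean}, we conclude that
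\begin{equation}\label{Philip}
 |\Phi(u)-\Phi(v)|_\beta\le C\|u-v\|,\qquad
 \big\|t\mapsto\Phi(S_tu)(x)\big\|_{C^{1,1/2}(\RR)}\le C .
\end{equation}

We say that $u,v\in\KK$ are \emph{$L$-apart} if
\[
 \max\{g(u),g(v)\}\ge e^{-L}\qquad\text{and}\qquad
 \dist\big(\DD_r(u,0),\DD_r(v,0)\big)\ge e^{-L}.
\]
They are then $L'$-apart for all $L'\ge L$. We write
$N(u,v,L):=\max\{N(u,L),N(v,L)\}$. The next lemma says that each local pattern
supplies $q/3$ independent tests.

\begin{lemma}\label{smallball}
Let $L$ be a sufficiently large integer, let $u,v$ be $L$-apart, and let
$N=N(u,v,L)$. Then
\[
 \mathbb P\big(|\Phi(u)-\Phi(v)|_\beta\le2e^{-\nu L}\big)\le e^{-qNL/3}.
\]
\end{lemma}

\begin{proof}
STEP 1. We may assume that $N(u,L)=N$ and $g(u)\ge e^{-6L}$. For $N=1$, call $u$ the
solution with the larger $g$. For $N\ge2$, call $u$ the one with $N(u,L)=N$. There
are then $y,y'\in B_R$ with $e^{-4L}<\|T_yu-T_{y'}u\|\le2Re^Lg(u)$, by \eqref{up}.

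Let $Y$ be a set realizing $N(u,L)$. For $y\in Y$, choose $p_y$ with $|p_y|=1$ and
$\|p_y\cdot\nabla T_yu\|=g(T_yu)\ge e^{-7L}$. Denote by $x_1,\dots,x_{qN}$ the points
\[
 y+5jr\,p_y,\qquad y\in Y,\quad0\le j<q.
\]
We claim that the discs $\DD_{2r}(u,x_l)$ have mutual distances at least $e^{-8L}$.
Each is contained in the corresponding $\DD_1(u,y)$, so it is enough to consider two
with the same $y$. If $x,x'$ lie in the two cubes, then $p:=x-x'$ equals $5jrp_y+z$
with $0<|j|<q$ and $|z|\le4r$. Thus $|p|\le r_0$ and
$\|p\cdot\nabla T_yu\|\ge r\,g(T_yu)$. By \eqref{low}, we get
$\|T_xu-T_{x'}u\|\ge cre^{-7L}$, which proves the claim.

\smallskip\noindent
STEP 2. Put $\DD_l:=\DD_r(u,x_l)$ and $\DD_l':=\DD_r(v,x_l)$. Draw an arrow $l\to i$
if $\dist(\DD_l',\DD_i)\le e^{-10L}$. In that case $T_{x_l}v$ lies within $e^{1-10L}$
of $\DD_{2r}(u,x_i)$. By Step~1, at most one arrow leaves each $l$. There are no
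loops, because $|x_l|\le R+1$ and hence $\dist(\DD_l',\DD_l)\ge e^{-2L-1}$.

Every subgraph of this graph has a vertex of degree at most two, so the graph is
$3$-colourable. After renumbering, there are no arrows among the indices $1,\dots,m$,
where $m\ge qN/3$. We use only these indices.

\smallskip\noindent
STEP 3. Let $I_i$ be the set of $\alpha$ for which $\psi_{L,\alpha}$ is not
identically zero on $\DD_i$. By (P1) and (P2), the sets $I_i$ are disjoint and have at
most $e^{12dL}$ elements. All their elements are active, since $g\ge e^{-7L-1}$ on
$\DD_i$ and $g$ is Lipschitz. The functions
$\Psi_i:=\sum_{\alpha\in I_i}\psi_{L,\alpha}$ satisfy
\[
 \Psi_i\ge0,\qquad\sum_i\Psi_i\le1,\qquad
 \Psi_i=\delta_{li}\text{ on }\DD_l,\qquad\Psi_i=0\text{ on }\DD_l'.
\]
For a continuous function $\psi$ on $\KK$ define $V(\psi)\in\RR^m$ by
\[
 V(\psi)_l:=\int k_\sigma(x_l-y)\big(\psi(T_yu)-\psi(T_yv)\big)\,dy .
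\]
By \eqref{tail}, $\sum_i|V(\Psi_i)_l-\delta_{li}|\le3\cdot\frac16$ for every $l$. All
eigenvalues of the matrix with columns $V(\Psi_i)$ therefore have modulus at least
$1/2$. Expanding its determinant by multilinearity, we find $\alpha_i\in I_i$ such
that the matrix $A$ with columns $V(\psi_{L,\alpha_i})$ satisfies
\[
 |\det A|\ge\big(2e^{12dL}\big)^{-m}.
\]
Condition on all coefficients except $\xi:=(\xi_{L,\alpha_i})_{i\le m}$. The vector
$Z$ with components $Z_l:=\mathbf e\cdot(\Phi(u)-\Phi(v))(x_l)$ equals
$e^{-24L}A\xi$ plus a constant. Its density is thus at most $e^{(24+12d)Lm}$. On the
event in the statement, $|Z_l|\le2e^{L+1-\nu L}$ for all $l$. The probability of this
is at most $(4e^{1-2L})^m\le e^{-Lm}$.
\end{proof}

\begin{lemma}\label{apart}
Almost surely, for all sufficiently large real $L$, every $L$-apart pair satisfies
\[
 |\Phi(u)-\Phi(v)|_\beta\ge\exp\big(-L^{1/\beta}\big).
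\]
\end{lemma}

\begin{proof}
For integers $L,N$, let $\mathcal P(L,N)$ be the set of $L$-apart pairs with
\[
 N(u,v,L)=N,\qquad N(u,v,KL)\le\Lambda N .
\]
By Theorem~\ref{entropy}, it is covered by at most $e^{2c_*\Lambda NKL}$ products of
two sets of diameter at most $c_*e^{-(\nu+1)L}$. In every product that meets
$\mathcal P(L,N)$ fix one pair of $\mathcal P(L,N)$. By Lemma~\ref{smallball} and the
choice of $q$, all the fixed pairs satisfy $|\Phi(u)-\Phi(v)|_\beta>2e^{-\nu L}$,
except with probability at most $e^{-NL}$. These probabilities are summable over $N$
and $L$. By the Borel--Cantelli lemma and \eqref{Philip}, almost surely, for all
large $L$,
\begin{equation}\label{good}
 |\Phi(u)-\Phi(v)|_\beta\ge e^{-\nu L}\qquad\text{on }\bigcup_N\mathcal P(L,N).
\end{equation}

Now let $u,v$ be any $L$-apart pair. Put $L':=\lceil L\rceil$ and
$N_j:=N(u,v,K^jL')$. By \eqref{poly}, there is a least $J\ge0$ with
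$N_{J+1}\le\Lambda N_J$, and it satisfies $\Lambda^J\le N_J\le(3K^JL')^{d/\beta}$. By
the choice of $\Lambda$, this means $K^J\le(3L')^\epsilon$. The pair belongs to
$\mathcal P(K^JL',N_J)$, and $\nu K^JL'\le L^{1/\beta}$ for large $L$. So
\eqref{good} gives the assertion.
\end{proof}

It remains to treat pairs that are nearly homogeneous, or nearly related by a short
translation.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix coefficients for which the conclusion of Lemma~\ref{apart} holds. Let $L$ be
large, and set $L_0:=L$ and $L_{j+1}:=L_j^{1/\beta^2}$. We claim that
\begin{equation}\label{claim}
 \|u-v\|\ge e^{-L}\quad\Longrightarrow\quad|\Phi(u)-\Phi(v)|_\beta\ge e^{-L_{d+3}}.
\end{equation}
Suppose that $u,v$ violate \eqref{claim}.

\smallskip\noindent
1. By \eqref{flat} and \eqref{close}, $e^{-bL}\le C(e^{-L_{d+3}}+g(u)+g(v))$. We may
therefore assume that $g(u)\ge e^{-L_1}$. By Lemma~\ref{apart}, the pair is not
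$L_{d+2}$-apart. Hence there is $z\in B_{2r}$ with
\[
 \|v-T_zu\|\le e^{1-L_{d+2}}.
\]

\noindent
2. By John's ellipsoid theorem, there are orthonormal coordinates in $\RR^d$ and
numbers $s_i\ge0$ such that the seminorm $y\mapsto\|y\cdot\nabla u\|$ is equivalent
to $(\sum s_i^2y_i^2)^{1/2}$, with constants depending only on $d$. One of the $d+1$
intervals $(e^{-L_{j+1}},e^{-L_j}]$, $1\le j\le d+1$, contains no $s_i$. Fix such a
$j$. Let $E$ be the span of the axes with $s_i>e^{-L_j}$, and let $p$ be the
orthogonal projection of $z$ onto $E$.

By \eqref{up}, $\|T_zu-T_pu\|\le Ce^{-L_{j+1}}$, and so
$\|v-T_pu\|\le Ce^{-L_{j+1}}$. From \eqref{lip} and \eqref{Philip} we infer
\begin{equation}\label{period}
 |p|\ge ce^{-L},\qquad|T_p\Phi(u)-\Phi(u)|_\beta\le Ce^{-L_{j+1}}.
\end{equation}

\noindent
3. Since $|p|_2\le2r\sqrt d$, there is a positive integer $\mu\le Ce^L$ with
$4r\sqrt d\le\mu|p|_2\le6r\sqrt d$. Adding $\mu$ translates of the second inequality
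in \eqref{period}, we obtain
\begin{equation}\label{multiple}
 |\Phi(T_{\mu p}u)-\Phi(u)|_\beta\le Ce^{L-L_{j+1}}.
\end{equation}
On the other hand, let $y\in B_{2r}$. Then $|\mu p+y|\le8r\sqrt d\le r_0$, and the
projection of $\mu p+y$ onto $E$ has length at least $2r\sqrt d$. By \eqref{low},
$\|T_{\mu p+y}u-u\|\ge ce^{-L_j}$. Thus $u$ and $T_{\mu p}u$ are $2L_j$-apart. By
Lemma~\ref{apart}, the left-hand side of \eqref{multiple} is at least
$\exp(-(2L_j)^{1/\beta})$. This is impossible for large $L$, and \eqref{claim} is
proved.

\smallskip\noindent
4. Since $L_{d+3}=L^{\beta^{-2d-6}}$, \eqref{claim} gives
\begin{equation}\label{inverse}
 \|u-v\|\le C\omega_{\beta^{2d+6}}\big(|\Phi(u)-\Phi(v)|_\beta\big).
\end{equation}
Part~1 was noted above. Part~2 follows from \eqref{Philip}, \eqref{inverse} and
\eqref{compare}, because $\beta^{2d+8}>\theta$.

As $\Phi$ is injective, we can define $G(\Phi(u)):=\frac d{dt}\Phi(S_tu)|_{t=0}$. By
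\eqref{Philip}, the difference quotient with step $h\in(0,1]$ approximates this
derivative up to $Ch^{1/2}$, uniformly in $x$ and $u$. Hence $G$ is bounded, takes
values in $\BB_\sigma$, commutes with translations, and satisfies
\begin{equation}\label{G}
 |G(\Phi(u))-G(\Phi(v))|_\beta
 \le C\inf_{0<h\le1}\big(h^{-1}\|u-v\|+h^{1/2}\big)\le C\|u-v\|^{1/3}.
\end{equation}
Part~3 follows from \eqref{G}, \eqref{inverse} and \eqref{compare}.
\end{proof}

\begin{corollary}\label{lattice}
In the setting of Theorem~\ref{main}, the following hold.
\begin{enumerate}
\item The map $u\mapsto(\Phi(u)(j/\sigma))_{j\in\ZZ^d}$ embeds $\KK$ into
$(\RR^n)^{\ZZ^d}$. The variables $U_j(t):=\Phi(S_tu)(j/\sigma)$ solve a
translation-invariant lattice system
\[
 \dot U_j=\Gamma\big((U_{j+i})_{i\in\ZZ^d}\big),\qquad j\in\ZZ^d,
\]
where $|\Gamma(U)-\Gamma(V)|\le C\omega_\theta(\sup_ie^{-|i|/\sigma}|U_i-V_i|)$ on
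the image of $\KK$.
\item For every $R>0$, the $R\ZZ^d$-periodic elements of $\KK$ are embedded by $\Phi$
into a space of trigonometric polynomials of dimension at most $n(1+\sigma R/\pi)^d$.
Thus \eqref{inertial} is an inertial form on all tori at once, with constants
independent of $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~1 follows by combining \eqref{sampling} with \eqref{inverse}, \eqref{G} and the
discrete form of \eqref{compare}. For part~2, $\Phi$ preserves periods, and a
periodic element of $\BB_\sigma$ has its frequencies in
$\frac{2\pi}R\ZZ^d\cap B_\sigma$.
\end{proof}

In the rest of this section we return to unscaled variables and use the Allen--Cahn
equation
\begin{equation}\label{AC}
 \dt u=\kappa\Delta u+u-u^3 .
\end{equation}

\begin{corollary}\label{universal}
Let $\RR^d$ act continuously on a compact metric space $X$. The following statements
are equivalent, all embeddings being continuous and equivariant.
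\begin{itemize}
\item[\rm(a)] $X$ embeds into $\KK$ for some system \eqref{eq} with $n$ components
satisfying \eqref{hpa}--\eqref{hpf}.
\item[\rm(b)] $X$ embeds into $\BB_\sigma$ for some $\sigma$.
\item[\rm(c)] For all small $\kappa$, $X$ embeds into the attractor of $n$ uncoupled
copies of \eqref{AC}.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{main} shows that (a) implies (b), and Remark~\ref{scope} that (c)
implies (a). That (b) implies (c) is the unstable manifold construction of
\cite{CE,Ze03}, which we recall for one component.

The image of $X$ in $\BB_\sigma$ is compact and invariant, hence bounded. Multiplying
by a constant, we make it small. Let $9d\kappa\sigma^2\le1/3$. For $t\le0$, the
multiplier $\hat k(\xi/3\sigma)\exp(t(1-\kappa|\xi|_2^2))$ has a kernel of $L^1$-norm
at most $Ce^{t/2}$. Applied to $U$ in the image of $X$, it gives a solution $v_U$ of
the linearized equation with $v_U(0)=U$ and $|v_U|\le e^{t/2}/8$. The equation
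\[
 u(t)=v_U(t)-\int_{-\infty}^te^{(t-s)(\kappa\Delta+1)}u(s)^3\,ds,\qquad t\le0,
\]
is solved by contraction, with constant $3/8$, in the set $|u|\le e^{t/2}/4$. By the
maximum principle, $u$ extends to a complete trajectory with $|u|\le1$. The map
$U\mapsto u(0)$ is equivariant. It is continuous, as a uniform limit of Picard
iterates. It is injective, because $u(0)$ determines $u$, and $u$ determines $v_U$.
\end{proof}

\begin{remark}\label{sharp}
Theorem~\ref{main} is optimal in three respects.

(i) The bandwidth must be of order $\sqrt{\lambda/\kappa}$. For \eqref{AC} we have
$\lambda=2$, and there are nonconstant equilibria $u(x_1)$ of every period greater
than $2\pi\sqrt\kappa$. An equivariant injection maps them to nonconstant functions
of $x_1$ with the same period. Hence $\sigma\ge\kappa^{-1/2}$.

(ii) The number of components cannot be reduced. For $n$ copies of \eqref{AC}, the
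spatially constant trajectories form an $n$-cube, and they must be mapped to constant
functions.

(iii) For \eqref{AC}, no equivariant injection $\Phi:\KK\to\BB_\sigma$ is H\"older
continuous from $\|\cdot\|_1$ to $|\cdot|_1$. In particular, $\theta=1$ is
impossible. To see this, let $u=\tanh(x_1/\sqrt{2\kappa})$. Its translates approach
the constant solution $1$ exponentially fast. If $\Phi$ were H\"older continuous,
$W:=\Phi(u)-\Phi(1)$ would be a bounded band-limited function of $x_1$ decaying
exponentially as $x_1\to+\infty$. But a nonzero bounded function of exponential type
satisfies $\int(1+s^2)^{-1}\ln|W(s)|\,ds>-\infty$ (see \cite[Ch.~6]{Bo}). So $W=0$,
contrary to injectivity.
\end{remark}

\section{Linear embeddings}\label{seclinear}

If the equation depends on $x$, there is no symmetry to preserve, and the embedding
can be taken linear with a H\"older inverse. The proof applies the argument of
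\cite{HK} on a hierarchy of cubes. Linear embeddings of single finite blocks of a
subshift were used in \cite{GS}.

Let $C_i:=i+[0,1)^d$ for $i\in\ZZ^d$, and let $L^2_b$ be the space with norm
$\sup_i\|w\|_{L^2(C_i)}$. For a cube $Q$ that is a union of such cells, put
$\|w\|_Q:=\max_{C_i\subset Q}\|w\|_{L^2(C_i)}$. Let $H_\eps(\atr,Q)$ be the logarithm
of the least number of $\eps$-balls of this seminorm that cover $\atr$. In this
section $\RR^m$ carries the maximum norm.

\begin{theorem}\label{linear}
Let $\atr\subset L^2_b$ be bounded. Assume that there are $c_0,c_1,\eps_0,s>0$ such
that
\begin{gather}
 H_\eps(\atr,Q)\le c_0\Big(R+c_1\ln\frac1\eps\Big)^d\ln\frac1\eps
 \quad\text{for $\eps<\eps_0$ and all $Q$ of side $R\ge1$},\label{hpE}\\
 \|T_yu-u\|_{L^2_b}\le C|y|^s\quad\text{for }u\in\atr,\ |y|\le1.\label{hpR}
\end{gather}
Then, for every integer $m>2c_0$, there are a linear map
$P:L^2_b\to\ell^\infty(\ZZ^d;\RR^m)$ and constants $\mu,\alpha>0$ such that, for all
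$i\in\ZZ^d$,
\begin{align}
 |(Pw)_i|&\le C\sup_le^{-\mu|i-l|}\|w\|_{L^2(C_l)},&&w\in L^2_b,\label{Pup}\\
 \|u-v\|_{L^2(C_i)}&\le C\Big(\sup_le^{-|i-l|}|(Pu-Pv)_l|\Big)^\alpha,
 &&u,v\in\atr.\label{Plow}
\end{align}
\end{theorem}

\begin{proof}
Put $b:=1+2d/s$ and choose integers $A,K\ge2$ with
\begin{equation}\label{AK}
 m\Big(1-\frac{2b+3}K\Big)>2c_0\Big(1+\frac{c_1}A\Big)^d.
\end{equation}
For $j\ge j_0$, with $j_0$ large, let $L_j:=K^j$. Let $\mathcal Q_j$ be the standard
partition of $\RR^d$ into cubes of side $AL_{j+1}$. These partitions are nested.

\smallskip\noindent
STEP 1. Divide $Q\in\mathcal Q_j$ into small cubes of side
$1/\lceil e^{2L_j/s}\rceil$. Let $\ell_1(w),\dots,\ell_D(w)$ be the coefficients of
the components of $w$ with respect to the $L^2$-normalized indicators of these cubes.
Then $D\le e^{bL_j}$ and $|\ell_p(w)|\le\|w\|_Q$. Set
\[
 X_Q:=\{w\in\atr-\atr:\ \|w\|_Q\ge e^{-L_j}\}.
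\]
By \eqref{hpR}, replacing $w\in X_Q$ by its averages on the small cubes causes an
error of at most $Ce^{-2L_j}$ in $\|\cdot\|_Q$. Hence
\begin{equation}\label{coef}
 \max_p|\ell_p(w)|\ge\tfrac12e^{-L_j}D^{-1/2},\qquad w\in X_Q .
\end{equation}
We take $P=\sum_{j\ge j_0}P_j$, where
\[
 (P_jw)_i:=\frac{e^{-L_j}}D\sum_{p=1}^D\xi_{j,i,p}\,\ell_p(w)
 \quad\text{for }C_i\subset Q\in\mathcal Q_j,\qquad\xi_{j,i,p}\in[-1,1]^m.
\]
For any choice of the coefficients, $|(P_jw)_i|\le e^{-L_j}\|w\|_Q$. This gives
\eqref{Pup} with $\mu=1/(2AK)$. Since the partitions are nested, the partial sum
$P_{\le j}$ satisfies $|(P_{\le j}w)_i|\le\|w\|_Q$ for $C_i\subset Q\in\mathcal Q_j$.

\smallskip\noindent
STEP 2. We choose the coefficients by induction on $j$, separately for each
$Q\in\mathcal Q_j$. Put $\eps:=e^{-L_{j+1}}$, and let the new coefficients be
independent and uniformly distributed. Fix $w\in X_Q$. The $m|Q|$ components of the
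vectors $(P_{\le j}w)_i$, $C_i\subset Q$, are independent. By \eqref{coef}, each has
density at most $e^{2L_j}D^{3/2}$. Therefore
\[
 \mathbb P\Big(\max_{C_i\subset Q}|(P_{\le j}w)_i|\le e^{L_j}\eps\Big)
 \le\exp\Big(-m\Big(1-\frac{2b+3}K\Big)A^dL_{j+1}^{d+1}\Big).
\]
By \eqref{hpE}, $X_Q$ contains a $4\eps$-net with at most
$\exp(2c_0(A+c_1)^dL_{j+1}^{d+1})$ elements. By \eqref{AK}, we can choose the
coefficients so that the above event fails at every point of the net. Passing from
the net to $X_Q$ costs $4\eps$, and the later levels contribute at most $C\eps$. For
$j_0$ large we thus obtain
\begin{equation}\label{detect}
 \max_{C_i\subset Q}|(Pw)_i|\ge e^{-L_{j+1}},\qquad w\in X_Q .
\end{equation}

\smallskip\noindent
STEP 3. Let $w\in\atr-\atr$ and $\delta:=\|w\|_{L^2(C_i)}>0$. Take the least
$j\ge j_0$ with $e^{-L_j}\le\delta$. Then $e^{-L_j}\ge c\delta^K$. Applying
\eqref{detect} to the cube of $\mathcal Q_j$ that contains $C_i$, we get
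\[
 \sup_le^{-|i-l|}|(Pw)_l|\ge e^{-(A+1)L_{j+1}}\ge c\,\delta^{(A+1)K^2}.
\]
This is \eqref{Plow}.
\end{proof}

\begin{corollary}
Let $d\le3$, and let $\atr$ be the attractor constructed in \cite{GPS}, where the
external force is any element of $L^2_b$ and the convective term may depend on $x$.
Then Theorem~\ref{linear} applies to $\atr$. For each $t\ge0$, the solution operator
on $\atr$ is conjugate through $P$ to a H\"older continuous lattice map with
exponentially decaying interactions.
\end{corollary}

\begin{proof}
Estimate \eqref{hpE} is \cite[Thm.~5.1]{GPS}, up to the values of the constants. To
check \eqref{hpR}, let $u$ be a complete trajectory in $\atr$. By
\cite[Thms.~3.2 and 3.8]{GPS}, it is bounded in $L^2(H^1)$ and in $L^\infty(L^q)$ for
every finite $q$, uniformly over space-time cubes of a fixed size. By the equation,
$\dt u$ is bounded in $L^2(H^{-1})$ in the same sense.

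Interpolation gives $[S_hu-u]_{x,t}\le Ch^{1/2}$ for $0<h\le1$. The endpoint of a
short trajectory depends on that trajectory in a Lipschitz way
\cite[Thm.~5.2]{GPS}, so $\|u(h)-u(0)\|_{L^2_b}\le Ch^{1/2}$. The time average of $u$
over $(0,h)$ has a gradient of size at most $Ch^{-1/2}$ in $L^2_b$. Taking $h=|y|$
yields \eqref{hpR} with $s=1/2$.

The last assertion follows from \eqref{Pup}, \eqref{Plow} and the Lipschitz
continuity of the solution operator in $L^2(e^{-|x-\bar x|}dx)$, which is uniform in
$\bar x$ \cite[Thm.~4.2]{GPS}.
\end{proof}

\end{document}
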